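\documentclass[aps,pre,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The entropy--diffusion relation for an arbitrary periodic potential:\\ from the Rosenfeld to the Adam-Gibbs regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the thermodynamic entropy fixes the diffusion coefficient of a Brownian particle in an arbitrary periodic potential. We prove an upper and a lower bound that depend only on the entropy function $S(T)$ and hold at every temperature and in every dimension $d\ge2$. For a potential without flat extrema, they are strictly stronger than the Hashin-Shtrikman bounds and become optimal as $T\to0$. They extend to all dimensions, with no hypothesis on the fields, a conductivity bound known in the plane. At high temperature they give the Rosenfeld relation with exponent $2/d$. For $d\le3$ we find the exact worst-case error of this exponent at every temperature, and hence the temperature above which the relation is guaranteed. We show that the Adam-Gibbs relation cannot follow from the entropy alone for $d\ge2$, and we exhibit a potential for which both relations hold in their expected ranges. Finally, we prove the parameter-free inequality $D_{\rm eff}/D\le1-d^{-1}h^2/(h^2+2h+C)$, where $-h$ is the excess entropy and $C$ is the configurational heat capacity. It is asymptotically attained by deep traps.
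\end{abstract}

\maketitle

\section{Introduction}

Two relations are commonly used to connect diffusion with entropy. The Rosenfeld relation \cite{ros}, $D_{\rm eff}\propto e^{b(S-S_{id})}$, is applied at high temperature. The Adam-Gibbs relation \cite{ag}, $D_{\rm eff}\propto e^{-B/TS_c}$ with a configurational entropy $S_c$, is applied at low temperature. Ref.~\cite{bagchi} is a recent discussion of both. The Rosenfeld form has been obtained for Gaussian rugged landscapes \cite{zw,seki}, and the value $b=2/d$ is implicit in second-order perturbation theory \cite{dean}. Ref.~\cite{sor} gives a general inequality, which involves a relaxation time as well as the entropy.

Bag \cite{bag} proposed that both relations, and a transition between them, hold for a Brownian particle in a periodic potential. His argument uses a harmonic approximation to a cosine well and identifies certain functions of temperature with diffusion coefficients. It is compared with simulations for $d=1,2$. It gives no error estimate and does not say which potentials obey the relations.

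A rigorous treatment leads to a problem in the theory of composites. The Boltzmann factor acts as a local conductivity, and $S(T)$ fixes the volume fractions of its values. The classical estimates are those of Hashin and Shtrikman \cite{hs}, and they are not optimal for many phases. Nesi \cite{nesi} and Cherkaev \cite{cher} improved them in the plane by using the positivity of a Jacobian. This positivity fails in three dimensions \cite{bmn}. Other improvements are given in Refs.~\cite{twn,sil}, but the three-dimensional analogue of the planar bound has been available only under extra assumptions. Briane and Nesi \cite{bn} proved it for a restricted class of geometries. Cherkaev and Gibiansky \cite{cg} recently obtained a refined three-phase bound, assuming that the optimal fields are positive semidefinite.

Our main objective is to prove the analogue of the planar bound for every geometry and dimension, and to deduce from it what is true of the two entropy relations. Section II contains the bounds and their low and high temperature consequences. Section III contains inequalities that need thermodynamic data at one temperature only.

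\section{Microscopic derivation of bounds on the diffusion coefficient from the entropy}

We set $k_B=1$ and consider the Langevin equation
\begin{equation}
\eta\,\dot{\bf q}=-\nabla V+\boldsymbol\xi(t),
\end{equation}
where $\boldsymbol\xi$ is Gaussian white noise of strength $2\eta T$. The potential is bounded, is not constant, and has period $L$ in each of the $d$ coordinates. We suppose that $\max V-\min V\le\Delta$ and write
\[
u=\Delta/T,\qquad n=d-1 .
\]
Angular brackets denote the uniform average over a cell. Maxima and minima disregard sets of zero volume.

The normalized Boltzmann factor, the entropy deficit and the configurational heat capacity are
\begin{equation}
\rho=\frac{e^{-V/T}}{\av{e^{-V/T}}},\qquad
h=S_{id}-S=\av{\rho\ln\rho},\qquad
C=T\frac{dS}{dT}=\av{\rho\ln^2\rho}-h^2 ,
\end{equation}
with $S_{id}=d\ln L$. The extreme values of $\rho$ satisfy $\rho_-\le1\le\rho_+\le e^u\rho_-$.

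Since $T^2C$ is the second derivative of $\ln\av{e^{-V/T}}$ with respect to $1/T$, the function $S(T)$ determines the distribution of $V$ up to an additive constant. The converse is clear. Thus the average of any function of $\rho$ is determined by $S(T)$.

Let $D=T/\eta$, and let the mean square displacement grow as $2dD_{\rm eff}t$. Periodic homogenization \cite{blp,dean} gives
\begin{equation}
D_A\equiv\frac{D_{\rm eff}}{D}=\frac1d\min_{\chi}\av{\rho\,|E|^2},\qquad E_{ij}=\delta_{ij}+\partial_j\chi_i .
\label{var}
\end{equation}
Here $\chi$ is a periodic vector field and $|E|^2=E:E=\sum_{ij} E_{ij}^2$. For nonsmooth $V$ we take Eq.~(\ref{var}) as the definition. The quantities $D_A$, $h$ and $C$ are continuous under bounded almost everywhere convergence of $V$, so the step potentials used below may be smoothed.

For the minimizer, the current $J=\rho E$ obeys
\begin{equation}
\partial_jJ_{ij}=0,\qquad \av{\tr J}=\av{|J|^2/\rho}=dD_A ,
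\label{cur}
\end{equation}
with repeated indices summed. The Cauchy-Schwarz inequality gives
\begin{equation}
D_A\ge D_{LJ}\equiv\av{1/\rho}^{-1}=\frac1{\av{e^{V/T}}\av{e^{-V/T}}},
\label{lj}
\end{equation}
with equality for $d=1$, which is the Lifson-Jackson formula \cite{lj}. If we add coordinates on which $V$ does not depend, the motion along them is free. Hence $h$ and
\begin{equation}
\gamma=d(1-D_A)
\label{gam}
\end{equation}
are unchanged by such an addition.

Our central result is the following. \emph{For every $d\ge2$, every such potential, every $T>0$ and every $\lambda>0$,}
\begin{align}
\frac1{D_A+n\lambda}&\le\av{\frac1{\rho+n\min(\rho,\lambda)}},\label{low}\\
\frac{D_A}{D_A+n\lambda}&\le\av{\frac{\rho}{\min(\rho,\lambda)+n\lambda}}.\label{up}
\end{align}
The first inequality bounds $D_A$ from below and the second from above. No isotropy is assumed. The choices $\lambda=\rho_-$ in Eq.~(\ref{low}) and $\lambda=\rho_+$ in Eq.~(\ref{up}) give the Hashin-Shtrikman bounds. For $d=2$, Eq.~(\ref{low}) is the planar bound that follows from the positivity of the Jacobian \cite{nesi,cher}. To our knowledge both inequalities are new for $d\ge3$.

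\subsection{Proof of the bounds}

{\bf An auxiliary inequality.} Let $\tau$ be a scalar field and $G$ a traceless matrix field, both periodic and square integrable. Suppose that, as distributions,
\begin{equation}
\partial_i\partial_jG_{ij}=\kappa\nabla^2\tau,\qquad \kappa=\pm\sqrt{n/d}.
\label{con}
\end{equation}
Write $r=|G|$ and $\bar\tau=\av\tau$. We claim that for each $\ell>0$ there is a set $\Omega$, with $r\le\ell$ outside $\Omega$, such that
\begin{equation}
\av\Phi\le\bar\tau^2,\qquad
\Phi=\begin{cases}2\ell(\tau-r)&\text{in }\Omega,\\ \tau^2-r^2&\text{outside }\Omega.\end{cases}
\label{aux}
\end{equation}

This is an inequality of the Burkholder-\v Sver\'ak type \cite{bms}. In the plane, inequalities of this type underlie Iwaniec's conjecture, which has recently been proved \cite{iw}. The idea of splitting a field by means of an obstacle problem is taken from Ouyang, Spector and Stockdale \cite{oss}. We claim no priority for this tool, and we prove the version that we need.

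If $|\av G|\ge\ell$, let $\Omega$ be the whole cell. Then $\av\Phi\le2\ell\bar\tau-2\ell^2\le\bar\tau^2$.

If $|\av G|<\ell$, minimize the convex functional
\[
\av{\tfrac12|\nabla U|^2+\ell|U|-G:U}
\]
over periodic traceless matrix fields $U$ in the Sobolev space $H^1$. We have
\[
\av{\ell|U|-G:U}\ge(\ell-|\av G|)\,|\av U|-\|G\|_2\,\|U-\av U\|_2 .
\]
By the Poincar\'e inequality the functional is therefore coercive, and a minimizer exists. Put $\Omega=\{U\ne0\}$. The Euler-Lagrange condition is
\begin{equation}
G+\nabla^2U=\mu,\qquad |\mu|\le\ell,\qquad \mu=\ell\,U/|U|\ \text{ in }\Omega ,
\label{el}
\end{equation}
where $\mu$ is traceless. It shows that $U\in H^2$.

The gradient of an $H^1$ function vanishes almost everywhere on its zero set. Applying this twice, all second derivatives of $U$ vanish almost everywhere outside $\Omega$. In particular $G=\mu$ and $r\le\ell$ there.

Next let $W=U/\sqrt{|U|^2+\epsilon}$. This is the gradient of a convex function of $U$, so $\av{(G-\mu):W}=\av{\nabla U:\nabla W}\ge0$. Letting $\epsilon\to0$ gives
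\begin{equation}
\ell\av{1_\Omega}\le\av{r\,1_\Omega}.
\label{kato}
\end{equation}

Now define $g=\tau+\kappa^{-1}\partial_i\partial_jU_{ij}$. Then $g=\tau$ outside $\Omega$ and $\av g=\bar\tau$. Equations (\ref{con}) and (\ref{el}) give $\kappa\nabla^2g=\partial_i\partial_j\mu_{ij}$. For a nonzero wave vector with direction ${\bf e}$, the Fourier coefficients thus satisfy
\[
\kappa\hat g=({\bf e}{\bf e}^T-I/d):\hat\mu .
\]
The matrix in parentheses has norm $|\kappa|$, so $|\hat g|\le|\hat\mu|$. By Parseval's identity,
\[
\av{(g-\ell)^2}\le(\bar\tau-\ell)^2+\av{|\mu|^2}.
\]
We drop the contribution of $\Omega$ on the left and use $|\mu|=\ell$ in $\Omega$. This gives
\[
\av{[(\tau-\ell)^2-r^2]\,1_{\Omega^c}-\ell^2\,1_\Omega}\le(\bar\tau-\ell)^2 .
\]
Adding $\av{2\ell\tau-\ell^2}=2\ell\bar\tau-\ell^2$, we obtain
\[
\av{(\tau^2-r^2)1_{\Omega^c}+2\ell(\tau-\ell)1_\Omega}\le\bar\tau^2 .
\]
Together with Eq.~(\ref{kato}), this proves Eq.~(\ref{aux}).

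{\bf A weighted form.} Let $w$ be a periodic function bounded between positive constants. Let $k,\nu,\Lambda>0$, and choose $\ell=\Lambda/[(1+k)\nu]$. We show that, almost everywhere,
\begin{equation}
P\equiv w(\tau^2+kr^2)+k\nu\Phi-2\Lambda\tau\ \ge\ -\frac{\Lambda^2}{w+k\min(w,\nu)} .
\label{point}
\end{equation}
There are three cases.

(i) In $\Omega$, since $\Lambda-k\nu\ell=\nu\ell$,
\[
P=(w\tau^2-2\nu\ell\tau)+k(wr^2-2\nu\ell r)\ge-\frac{(1+k)\nu^2\ell^2}{w}=-\frac{\Lambda^2}{(1+k)w}.
\]
This implies Eq.~(\ref{point}).

(ii) Outside $\Omega$, where $w\ge\nu$,
\[
P=(w+k\nu)\tau^2-2\Lambda\tau+k(w-\nu)r^2\ge-\frac{\Lambda^2}{w+k\nu}.
\]

(iii) Outside $\Omega$, where $w<\nu$, we use $(w-\nu)r^2\ge(w-\nu)\ell^2$ and $\tau^2\ge2\ell\tau-\ell^2$. They show that $P$ is at least the expression in case (i) evaluated at $r=\ell$. The same lower bound follows.

We average Eq.~(\ref{point}), use Eq.~(\ref{aux}), and optimize over $\Lambda$. For $\bar\tau>0$ the result is
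\begin{equation}
\frac{\av{w(\tau^2+kr^2)}}{\bar\tau^2}\ \ge\ \av{\frac1{w+k\min(w,\nu)}}^{-1}-k\nu .
\label{wt}
\end{equation}

{\bf Application to the field and the current.} First take
\[
\tau=\frac{\tr E}{d},\qquad G=\frac{E-\tau I}{\sqrt{nd}} .
\]
Since $\partial_i\partial_jE_{ij}=d\,\nabla^2\tau$, Eq.~(\ref{con}) holds. Also $\bar\tau=1$ and $|E|^2/d=\tau^2+nr^2$. Equation (\ref{wt}) with $w=\rho$, $k=n$ and $\nu=\lambda$ is Eq.~(\ref{low}).

Then take
\[
\tau=\frac{\tr J}{d},\qquad G=\sqrt{n/d}\,(J-\tau I).
\]
By Eq.~(\ref{cur}), Eq.~(\ref{con}) holds and $\bar\tau=D_A$. Also $|J|^2/d=\tau^2+r^2/n$. Equation (\ref{wt}) with $w=1/\rho$, $k=1/n$ and $\nu=1/\lambda$ reads
\[
\frac1{D_A}+\frac1{n\lambda}\ge\av{\frac{n\lambda\rho}{\min(\rho,\lambda)+n\lambda}}^{-1},
\]
which is Eq.~(\ref{up}). This completes the proof.

Suppose now that $V$ has no flat extrema, meaning that it takes its maximum and its minimum only on sets of zero volume. At $\nu=\min w$, the right side of Eq.~(\ref{wt}) then has right derivative
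\[
k\left(\frac{\av{f^2}}{\av f^2}-1\right)>0,\qquad f=\frac1{w+k\nu}.
\]
So both optimized bounds are strictly stronger than those of Hashin and Shtrikman at every temperature.

\subsection{Low temperature and the Adam-Gibbs relation}

Fix an entropy function and let $d\ge2$. Let $D_{\min}(T)$ and $D_{\max}(T)$ be the infimum and supremum of $D_A$ over all potentials with that entropy function. We show that
\begin{equation}
D_{LJ}\le D_{\min}\le d\,D_{LJ},\qquad D_{\max}\ge1-\frac1d\qquad\text{for all }T,
\label{allT}
\end{equation}
and that, in the absence of flat extrema,
\begin{equation}
\frac{D_{\min}}{D_{LJ}}\to d,\qquad D_{\max}\to1-\frac1d\qquad\text{as }T\to0 .
\label{lowT}
\end{equation}

On the cell $|q_i|\le L/2$ put $x=2\max_i|q_i|/L$. Its probability density on $[0,1]$ is $d\,x^{d-1}$. There are a nondecreasing function $V_\uparrow(x)$ and a nonincreasing function $V_\downarrow(x)$ with the prescribed distribution of values. Both are continuous if the original potential is. They have cubic symmetry, so $D_A=\min_\phi\av{\rho|{\bf e}_1+\nabla\phi|^2}$ for each of them.

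For $V_\uparrow$, restrict $\phi$ to functions of $q_1$. On the slice $|q_1|=yL/2$ we have $x\ge y$, so $\rho\le\rho(y)$. Hence
\[
\frac1{D_A}\ge\int_0^1\frac{dy}{\rho(y)}\ge\int_0^1\frac{y^{d-1}\,dy}{\rho(y)}=\frac1{d\,D_{LJ}} .
\]
For $V_\downarrow$, discard the transverse derivatives of $\phi$. On a line parallel to ${\bf e}_1$ with $\max_{i>1}|q_i|=yL/2$, we have $\rho\ge\rho(y)$. Hence
\[
D_A\ge\int_0^1n\,y^{n-1}\rho(y)\,dy\ge n\int_0^1y^{d-1}\rho(y)\,dy=\frac nd .
\]
With Eq.~(\ref{lj}), this proves Eq.~(\ref{allT}).

In the absence of flat extrema, both $\rho$ and $\tilde\rho=D_{LJ}/\rho=e^{V/T}/\av{e^{V/T}}$ tend to zero almost everywhere as $T\to0$. Both have mean one. For fixed $\lambda\ge1$, Eq.~(\ref{up}) and dominated convergence give
\[
\frac{D_A}{D_A+n\lambda}\le\frac1{d\lambda}+\frac{\av{\rho\,1_{\rho<\lambda}}}{n\lambda}\to\frac1{d\lambda}.
\]
So $\limsup D_{\max}\le n\lambda/(d\lambda-1)$, and we let $\lambda\to\infty$. Similarly, Eq.~(\ref{low}) with $\lambda=\epsilon D_{LJ}$ gives
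\[
\frac1{D_A/D_{LJ}+n\epsilon}\le\frac1d+\av{\tilde\rho\,1_{\tilde\rho<1/\epsilon}}\to\frac1d ,
\]
and we let $\epsilon\to0$. This proves Eq.~(\ref{lowT}).

Both bounds are therefore asymptotically optimal for every entropy function without flat extrema. By comparison, for harmonic wells in three dimensions the Hashin-Shtrikman upper bound tends to $\sum_{j\ge0}(-1/2)^j(j+1)^{-3/2}\approx0.86$, whereas the true limit of $D_{\max}$ is $2/3$. The value $1-1/d$ is closely related to the vanishing mass theorem \cite{gr}, which is a limiting statement about concentrated divergence-free fields.

Three conclusions follow for the Adam-Gibbs relation.

(i) For $d\ge2$ it cannot follow from the entropy alone. The potential $V_\downarrow$ has the prescribed $S(T)$ at all temperatures, yet its $D_A$ never falls below $1-1/d$. This includes the entropy function of the two-dimensional cosine potential of Ref.~\cite{bag}.

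(ii) A given entropy function permits a slowing down at least as strong as $e^{-B/TS_c}$, up to a constant factor, if and only if $D_{LJ}$ shows such a slowing down. The potential $V_\uparrow$ then realizes it.

(iii) A bounded potential has $D_A\ge\rho_-\ge e^{-\Delta/T}$, so diffusion cannot stop at a positive temperature. The Adam-Gibbs form in Ref.~\cite{bag} vanishes at a positive $T_c$. It can therefore only approximate $D_A$ over a limited range.

\subsection{High temperature and the Rosenfeld relation}

Define the exponent $b$ at each temperature by $D_A=e^{b(S-S_{id})}$. We prove that for $d=1,2,3$,
\begin{equation}
\frac{6}{1+2e^{u}}\ \le\ d\,b\ \le\ \frac{(e^u-1)^2}{e^u-1-u}.
\label{ros}
\end{equation}
The two sides are $2[1\mp\frac23u+O(u^2)]$. The upper bound is optimal for every $u$, and the lower bound is optimal to first order in $u$.

We first need the function
\[
R(\rho)=\frac{(\rho-1)^2}{\rho\ln\rho-\rho+1}=\left[\int_0^1\frac{(1-t)\,dt}{1-t+t\rho}\right]^{-1}.
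\]
It satisfies $R(1)=2$ and $h=\av{(\rho-1)^2/R}$. It is concave, being a weighted harmonic mean of positive affine functions.

The substitution $v=t\rho/(1-t+t\rho)$ shows that $\rho R'/R$ is the mean of $v\in[0,1]$ under the weight $(1-v)/[\rho+(1-\rho)v]^2$. For $\rho=1$ this mean is $1/3$. The denominator of the weight increases with $v$ for $\rho<1$ and decreases for $\rho>1$. Hence $\rho R'/R\le1/3$ for $\rho\le1$, and the reverse holds for $\rho\ge1$. In particular,
\begin{equation}
R(\rho)\rho^{-1/3}\ \text{is nonincreasing on }(0,1],\qquad R(\rho)\ge2\rho^{1/3}\ \text{for all }\rho>0 .
\label{R}
\end{equation}

Put $\Psi_z=\av{(\rho-1)^2/(\rho+z)}$, so that
\[
\av{\frac1{\rho+z}}=\frac1{1+z}+\frac{\Psi_z}{(1+z)^2}.
\]
Equations (\ref{low}) and (\ref{up}), at $\lambda=\rho_-$ and $\lambda=\rho_+$ respectively, become
\begin{equation}
\frac{(1-D_A)(1+z)}{D_A+z}\ \begin{cases}\le\Psi_z,&z=n\rho_-,\\ \ge\Psi_z,&z=n\rho_+.\end{cases}
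\label{psi}
\end{equation}
For $d=1$ this is the equality in Eq.~(\ref{lj}). With $y=1/D_A-1$ and $\omega=z/(1+z)$, the left side equals $-\ln D_A/\Theta$, where
\[
\Theta=\frac{\ln(1+y)}{y}\,(1+\omega y).
\]

{\bf Upper bound.} Take $z=n\rho_-$. From $\ln(1+y)\le y/\sqrt{1+y}$ and $(1+\omega y)^2\le(1+y)(1+\omega^2y)$ we get $\Theta^2\le1+\omega^2y$. Also $\omega^2\le z/4\le\rho_-$. Bounding $1/\rho$ by its chord in Eq.~(\ref{lj}) gives
\[
y\le\frac{(1-\rho_-)(\rho_+-1)}{\rho_-\rho_+}.
\]
Thus $\Theta^2\le2-1/\rho_+\le\rho_+$.

For $\rho\ge\rho_-$ and $d\le3$, concavity gives
\[
R(\rho)\le R(\rho_-)\left[1+\frac{\rho-\rho_-}{3\rho_-}\right]\le R(\rho_-)\,\frac{\rho+n\rho_-}{d\,\rho_-}.
\]
So $\Psi_z\le hR(\rho_-)/(d\rho_-)$. Using Eq.~(\ref{R}) in the last two steps,
\[
d\,b\le\rho_+^{1/2}\,\frac{R(\rho_-)}{\rho_-}\le\frac{R(\rho_-/\rho_+)}{\rho_-/\rho_+}\le e^uR(e^{-u}).
\]
This is the right side of Eq.~(\ref{ros}).

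{\bf Lower bound.} Let $d=2$ or $3$ and $z=n\rho_+$. Then $\omega\ge1/2$, and $\ln(1+y)\ge2y/(2+y)$ gives $\Theta\ge1$. For $\rho\le\rho_+$ we have $(\rho+n\rho_+)/d\le(\rho+2\rho_+)/3$, and $\rho^{1/3}/(\rho+2\rho_+)$ increases with $\rho$. Therefore
\[
\frac{d\,R(\rho)}{\rho+n\rho_+}\ge\frac{6\rho^{1/3}}{\rho+2\rho_+}\ge\frac{6\rho_-^{-2/3}}{1+2\rho_+/\rho_-}\ge\frac6{1+2e^u}.
\]
With Eq.~(\ref{psi}) this is the left side of Eq.~(\ref{ros}).

For $d=1$, add one free coordinate. The new coefficient is $(1+D_A)/2\ge\sqrt{D_A}$, so the result follows from the case $d=2$.

{\bf Optimality.} Let $V=\pm\Delta$ in a slab of volume fraction $\epsilon$, and $V=0$ elsewhere. Put $\rho_0=e^{\mp u}$. Equations (\ref{lj}) and (\ref{gam}) give, up to $O(\epsilon^2)$,
\[
d(1-D_A)=\epsilon\,\frac{(\rho_0-1)^2}{\rho_0},\qquad h=\epsilon\,(\rho_0\ln\rho_0-\rho_0+1).
\]
Hence $d\,b\to R(\rho_0)/\rho_0$ as $\epsilon\to0$. Thin barriers give exactly the upper bound in Eq.~(\ref{ros}). Thin wells give $2[1-\frac23u+O(u^2)]$.

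\subsection{Correspondence between the two relations}

{\bf The temperature above which the Rosenfeld relation is guaranteed.} By Eq.~(\ref{R}), half the right side of Eq.~(\ref{ros}) is at least $e^{2u/3}\ge1+2u/3$. Half the left side is at least $1-2u/3$, because $u\ge2(e^u-1)/(e^u+1)\ge3(e^u-1)/(1+2e^u)$. The largest deviation is thus the upward one. For $d\le3$ and every temperature,
\begin{equation}
\sup_{\max V-\min V\le\Delta}\left|\frac{b}{2/d}-1\right|=\frac{(e^{\Delta/T}-1)^2}{2\,(e^{\Delta/T}-1-\Delta/T)}-1 .
\label{err}
\end{equation}
By Eq.~(\ref{R}), the right side decreases strictly from infinity to zero as $T$ increases. Given $\delta>0$, it equals $\delta$ at a unique temperature $T_R$. All these potentials have the exponent $2/d$ to relative accuracy $\delta$ if and only if $T\ge T_R$. This threshold is the same for $d=1,2,3$, and $T_R\sim2\Delta/(3\delta)$ as $\delta\to0$.

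{\bf A potential that obeys both relations.} An Adam-Gibbs singularity needs unbounded barriers. We treat them by taking $\min(V,\Delta)$ and letting $\Delta\to\infty$ at fixed $T$. The limit of $D_A$ exists because $D_A\av{e^{-V/T}}$ is monotone in $\Delta$. Equations (\ref{low}), (\ref{up}) and (\ref{allT}) pass to the limit when $\av{e^{V/T}}$ is finite.

It is familiar from trap models that an exponential tail of energies stops diffusion at a finite temperature \cite{bou}. Let $V=V_\uparrow$ be distributed as a sum of independent exponential variables of mean $T_K$, the number of terms being Poisson with mean $N$. For $T>T_K$,
\[
\ln\av{e^{\pm V/T}}=\pm\frac{NT_K}{T\mp T_K},\qquad h=\frac{NT_K^2}{(T+T_K)^2}.
\]
With $S_c=S(T)-S(T_K)$, direct substitution gives
\[
S_c=\frac{N(T-T_K)(T+3T_K)}{4(T+T_K)^2},\qquad
-TS_c\ln D_{LJ}=\frac{N^2T_K^2\,T(T+3T_K)}{2(T+T_K)^3}.
\]
The last expression is smooth and equals $N^2T_K/4$ at $T_K$, where $S_c$ has a simple zero. Since $D_{LJ}\le D_A\le dD_{LJ}$,
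\begin{equation}
\ln D_A=-\frac{N^2T_K}{4\,TS_c}+O(1)\qquad\text{as }T\downarrow T_K .
\label{agx}
\end{equation}
This is the Adam-Gibbs relation. The zero of $S_c$ has been placed at $T_K$ by choice, so the example shows that the relation can hold, not that it must.

At high temperature and for $d\ge2$, use $\lambda=1-\epsilon$ in Eq.~(\ref{low}) and $\lambda=1+\epsilon$ in Eq.~(\ref{up}). Replacing $\min(\rho,\lambda)$ by $\lambda$ in the first, and by $\rho$ in the second, changes the averages by at most a constant times
\[
\av{(\rho+\rho^{-1})\,1_{|\rho-1|>\epsilon}}.
\]
This is $o(T^{-2})$, because $V$ has a finite exponential moment. So Eq.~(\ref{psi}) holds with $z=n(1\mp\epsilon)$, up to $o(T^{-2})$. Moreover $(1+z)\Psi_z\sim2h\sim{\rm Var}(V)/T^2$. Letting $T\to\infty$ and then $\epsilon\to0$ gives $b\to2/d$. For $d=1$ one has directly $b=2(T+T_K)/(T-T_K)\to2$. The same potential thus obeys the Rosenfeld relation at high temperature and Eq.~(\ref{agx}) near $T_K$.

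\section{Rosenfeld-like inequalities at a single temperature}

{\bf Does a loss of entropy force diffusion to slow down?}

Equation (\ref{up}) uses the whole function $S(T)$, and the lower bound in Eq.~(\ref{ros}) becomes exponentially weak at low temperature. We now remove both drawbacks, for every $d\ge1$.

Add free coordinates until the dimension is $d'$. By Eq.~(\ref{gam}), the diffusion coefficient becomes $1-\gamma/d'$. Multiply Eq.~(\ref{up}) by $(d'-1)\lambda$ and expand for large $d'$:
\[
1-\frac{\gamma+1/\lambda}{d'}\le1-\frac{\av{\rho\min(\rho,\lambda)}}{\lambda d'}+O(d'^{-2}).
\]
Since $\av\rho=1$, it follows that
\begin{equation}
\gamma\ge\av{\rho\,\frac{\min(\rho,\lambda)-1}{\lambda}}\qquad\text{for all }\lambda>0 .
\label{free}
\end{equation}

For $\theta\ge0$, an elementary integration gives
\[
\int_1^{e^\theta}\frac{\min(\rho,\lambda)-1}{\lambda^2}\,d\lambda+\frac{\min(\rho,e^\theta)-1}{e^\theta}
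=\begin{cases}\min(\ln\rho,\theta),&\rho\ge1,\\ \rho-1,&\rho<1.\end{cases}
\]
We integrate Eq.~(\ref{free}) against $d\lambda/\lambda$ over $[1,e^\theta]$ and add its value at $\lambda=e^\theta$. Using $\rho-1\ge\ln\rho$, we find
\begin{equation}
(1+\theta)\,\gamma\ge\av{\rho\min(\ln\rho,\theta)}.
\label{key}
\end{equation}

For $\theta=u\ge\ln\rho_+$ the right side is $h$. Therefore
\begin{equation}
D_A\le1-\frac{T\,(S_{id}-S)}{d\,(T+\Delta)} .
\label{TS}
\end{equation}
In particular $d\,b\ge1/(1+u)$. The thin wells of Sec.~II\,C give $d\,b\to R(e^u)e^{-u}\sim1/u$, so this bound is optimal as $u\to\infty$.

The range $\Delta$ can also be eliminated. Inserting $\min(Y,\theta)\ge Y-Y^2/(4\theta)$ in Eq.~(\ref{key}) gives
\[
(1+\theta)\,\gamma\ge h-\frac{h^2+C}{4\theta}.
\]
The choice $\theta=(h^2+C)/(2h)$ yields
\begin{equation}
D_A\le1-\frac1d\,\frac{h^2}{h^2+2h+C},\qquad h=S_{id}-S .
\label{heat}
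\end{equation}
This inequality contains only the excess entropy and the heat capacity at the working temperature.

{\bf Can these inequalities be improved?}

Take a slab-shaped well of depth $\Delta$ that holds a fixed Boltzmann probability $p\in(0,1)$, and let $u\to\infty$. Its volume tends to zero, and
\[
h=pu+O(1),\qquad C=p(1-p)u^2,\qquad \gamma=1-D_{LJ}\to p .
\]
Both sides of Eqs.~(\ref{TS}) and (\ref{heat}) tend to $1-p/d$. So neither right side can be replaced by a smaller continuous function of the same ratio.

No positive lower bound on $D_A$ in terms of $h$ and $C$ exists. Indeed, consider walls of volume fraction $\epsilon$ along the faces of the cell, with height $T\ln\epsilon^{-2}$. As $\epsilon\to0$ they have $h\to0$ and $C\to0$, while $D_A\le dD_{LJ}\to0$. These three limits persist if the walls are made higher. In particular $D_A$ can be made arbitrarily small at essentially fixed $h$ and $C$.

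\section{Conclusion}

We have related the diffusion coefficient in an arbitrary periodic potential to its thermodynamic entropy. The main points are as follows.

(i) The entropy function confines the diffusion coefficient to the range given by Eqs.~(\ref{low}) and (\ref{up}). For $d\ge3$ these are also new bounds on the conductivity of a composite with any number of phases.

(ii) In the absence of flat extrema, both bounds are strictly stronger than those of Hashin and Shtrikman, and both become optimal as $T\to0$.

(iii) The Rosenfeld relation with $b=2/d$ holds at high temperature. For $d\le3$, Eq.~(\ref{err}) is its exact worst-case error and determines the threshold $T_R$.

(iv) For $d\ge2$, the Adam-Gibbs relation is not a consequence of the entropy. It can hold for a suitable geometry with unbounded barriers, and we have given a potential that obeys both relations.

(v) Equations (\ref{TS}) and (\ref{heat}) bound the diffusion coefficient in every dimension by data at one temperature, and deep traps attain them asymptotically.

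(vi) Some questions remain open. We have not shown that Eqs.~(\ref{low}) and (\ref{up}) are attained at intermediate temperatures, and we do not recover the conditional bound of Ref.~\cite{cg} in full. The least value of $b$ is determined only asymptotically, for small and for large $\Delta/T$. All the results concern one particle in a fixed potential, as in Ref.~\cite{bag}, and not an interacting liquid.

\end{document}
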